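\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\dot\partial}
\newcommand{\GG}{\mathbb G}

\title{On weakly K\"ahler--Finsler metrics\\ and their smooth examples: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Ge showed that the weakly K\"ahler--Finsler condition is equivalent to a formally stronger one, characterized the K\"ahler--Finsler metrics among the weakly K\"ahler--Finsler ones, and proved that the Kobayashi metric of $\{|z_1|^2+|z_2|^2+t|z_1|^4<1\}$, $t>0$, is weakly K\"ahler--Finsler but not K\"ahler--Finsler. We give short proofs of all three theorems. The first two follow by differentiating the weakly K\"ahler--Finsler equation along the fibres. The third follows from the equation of complex geodesics and an observation about $2\times2$ matrices. No variation of extremal discs, curvature tensor or normal coordinate system is used.
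\end{abstract}

\section{Introduction and main results}

If a Hermitian metric is no longer required to be quadratic on each tangent space, one arrives at the following notion.

\begin{definition}[\cite{AP}]
A \emph{strongly pseudoconvex complex Finsler metric} on a complex manifold $M$ is a function $F:T^{1,0}M\to[0,\infty)$ with $F(z;\lambda v)=|\lambda|F(z;v)$ for $\lambda\in\mathbb C$, whose square $G=F^2$ is smooth on the complement $\widetilde M$ of the zero section and has positive definite Levi matrix $(G_{i\bar j})$ in $v$ there. It is \emph{Hermitian} if $G_{i\bar j}$ does not depend on $v$.
\end{definition}

The K\"ahler condition has several extensions to such metrics. They are expressed through the horizontal coefficients $\Gamma^i_{j;k}$ of the Chern--Finsler connection, recalled in Section~\ref{sec2}.

\begin{definition}[\cite{AP}]
The metric $F$ is
\begin{itemize}
\item \emph{strongly K\"ahler--Finsler} if $\Gamma^i_{j;k}-\Gamma^i_{k;j}=0$;
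\item \emph{K\"ahler--Finsler} if $(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^k=0$;
\item \emph{weakly K\"ahler--Finsler} if $G_i(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^k=0$.
\end{itemize}
Each equation is required on all of $\widetilde M$ and for all values of the free indices.
\end{definition}

B.~Chen and Y.~Shen \cite{CS} showed that the first two conditions agree. N.~Cui, J.~Guo and L.~Zhou \cite{CGZ} separated the last two by metrics with singularities. For smooth metrics, X.~Ge \cite{G1} obtained the following three theorems, which we reprove here.

\begin{theorem}[\cite{G1}; cf.\ Theorem~\ref{equiv}]\label{A}
The weakly K\"ahler--Finsler condition is equivalent to $G_i(\Gamma^i_{j;k}-\Gamma^i_{k;j})=0$, and also to $\delta_kG_j=\delta_jG_k$.
\end{theorem}

\begin{theorem}[\cite{G1}; cf.\ Theorem~\ref{crit}]\label{B}
For a weakly K\"ahler--Finsler metric, each of the identities
\begin{equation}\label{three}
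G_i(\dv_j\Gamma^i_{\bar l;k})v^k=0,\qquad
G_{ij}\Gamma^i_{\bar l;k}v^k=0,\qquad
G_i(\dv_j\Gamma^i_{\bar l;k})v^k=G_{ij}\Gamma^i_{\bar l;k}v^k
\end{equation}
is equivalent to the K\"ahler--Finsler condition.
\end{theorem}

The first criterion in \eqref{three} goes back to \cite{CS}. The main theorem concerns the domains
\[
\Omega_t=\{z\in\mathbb C^2:\ |z_1|^2+|z_2|^2+t|z_1|^4<1\}.
\]

\begin{theorem}[\cite{G1}; cf.\ Theorem~\ref{main}]\label{C}
For every $t>0$, the Kobayashi metric of $\Omega_t$ is a strongly pseudoconvex, weakly K\"ahler--Finsler metric which is not K\"ahler--Finsler.
\end{theorem}

We know of three earlier routes to Theorem~\ref{C}.
\begin{itemize}
\item Ge \cite{G1} computes two variations of Lempert's extremal discs and then evaluates the torsion explicitly. In \cite{G2} he extends this method to balanced domains.
\item X.~Ge and X.~Zhou \cite{GZ} pass through the Berwald condition. K\"ahler--Finsler metrics are Berwald, by N.~Aldea and G.~Munteanu \cite{AM} in dimension two and by \cite{GZ} in general. A uniformization theorem for K\"ahler--Berwald manifolds then applies.
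\item J.~Li, L.~Li and C.~Qiu \cite{LLQ} prove a local rigidity theorem that covers all smooth bounded strongly convex domains. They use the Chen--Shen theorem, normal coordinates and a series of curvature identities.
\end{itemize}

Our argument is the following. In dimension two, the K\"ahler--Finsler condition makes the geodesic spray $\GG$ holomorphic in $v$ wherever $(G_{ij})\neq0$. On that open set the equation of complex geodesics gives
\[
\bar v^k\partial_{\bar k}\GG^i=2Gv^i .
\]
The left side is linear in $\bar v$ with coefficients holomorphic in $v$. Hence $G_{\bar k\bar l}=0$, and the set is empty. The only outside inputs are the standard facts (L1) and (L2) of Lempert theory stated in Section~\ref{sec5}.

\begin{remark}
The statements in this paper are known, and our contribution is the shorter proofs. These have the following antecedents.
\begin{itemize}
\item The identities \eqref{bar} and \eqref{AB} for the spray appear in \cite[Lemma~3.2]{LLQ}; for \eqref{bar} see also \cite{G1}.
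\item The conclusions of Step~1 in Section~\ref{sec5} are classical; see \cite{Pang,AP2}. Deriving them by comparison with a pulled-back Poincar\'e metric is the method of \cite[Lemma~4.1]{LLQ}.
\item The holomorphy of the spray in Step~2 is a local form of the theorem of \cite{AM}. The end of that step is a local counterpart of the rigidity of K\"ahler--Berwald metrics of nonzero constant holomorphic curvature \cite{XZ,GZ}. Working on the set $\{(G_{ij})\neq0\}$ reduces both to a few lines, and neither result is assumed.
\end{itemize}
\end{remark}

\section{Complex Finsler geometry}\label{sec2}

Our notation is that of \cite{G1}. We write $\partial_i=\partial/\partial z^i$ and $\dv_i=\partial/\partial v^i$, with barred indices for the conjugate variables, and we sum over repeated indices. Subscripts on $G$ denote derivatives in $v$, or in $z$ if they follow a semicolon. Let $(G^{\bar li})$ be the inverse of $(G_{i\bar l})$. Euler's formula gives
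\begin{equation}\label{euler}
G_iv^i=G>0,\qquad G_{ij}v^j=0,\qquad G^{\bar li}G_i=\bar v^l,\qquad G^{\bar li}G_{\bar l}=v^i .
\end{equation}
If $G_{ij}\equiv0$, then all fibre derivatives of $G_{i\bar j}$ vanish, so $F$ is Hermitian.

The connection coefficients and the horizontal frame are
\[
\Gamma^i_{;k}=G^{\bar li}G_{\bar l;k},\qquad
\Gamma^i_{j;k}=\dv_j\Gamma^i_{;k},\qquad
\Gamma^i_{\bar l;k}=\dv_{\bar l}\Gamma^i_{;k},\qquad
\delta_k=\partial_k-\Gamma^i_{;k}\dv_i .
\]
The spray, its antiholomorphic fibre derivative and the radial horizontal field are
\[
\GG^i=\Gamma^i_{;k}v^k,\qquad
\GG^i_{\bar l}=\dv_{\bar l}\GG^i=\Gamma^i_{\bar l;k}v^k,\qquad
\chi=v^k\delta_k=v^k\partial_k-\GG^k\dv_k .
\]
Since $\Gamma^i_{;j}$ is homogeneous of bidegree $(1,0)$ in $v$,
\begin{equation}\label{theta}
\theta^i_j:=(\Gamma^i_{j;k}-\Gamma^i_{k;j})v^k=\dv_j\GG^i-2\Gamma^i_{;j}.
\end{equation}
Thus $F$ is K\"ahler--Finsler when $\theta^i_j=0$, and weakly K\"ahler--Finsler when $G_i\theta^i_j=0$.

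By \eqref{euler}, $G_i\Gamma^i_{;k}=\bar v^lG_{\bar l;k}=G_{;k}$. Differentiating this in $v^j$ and in $\bar v^l$ gives, respectively,
\begin{gather}
G_i\Gamma^i_{j;k}=\delta_kG_j,\label{hol}\\
G_i\Gamma^i_{\bar l;k}=0,\quad\text{hence}\quad G_i\GG^i_{\bar l}=0.\label{bar}
\end{gather}
From \eqref{hol} and $G_{ik}v^k=0$ we also get
\begin{equation}\label{weak}
G_i\theta^i_j=(\delta_kG_j-\delta_jG_k)v^k=\chi G_j-G_{;j}.
\end{equation}

\section{The formally stronger condition}

We differentiate the equation $G_i\theta^i_j=0$ first in $\bar v$ and then in $v$.

\begin{proposition}\label{key}
Every weakly K\"ahler--Finsler metric satisfies
\begin{equation}\label{keyeq}
G_{i\bar l}\,\theta^i_j=G_{ij}\,\GG^i_{\bar l}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{theta} and \eqref{bar},
\[
G_i\dv_{\bar l}\theta^i_j=G_i\dv_j\GG^i_{\bar l}=-G_{ij}\GG^i_{\bar l}.
\]
Therefore $0=\dv_{\bar l}(G_i\theta^i_j)=G_{i\bar l}\theta^i_j-G_{ij}\GG^i_{\bar l}$.
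\end{proof}

\begin{theorem}\label{equiv}
A strongly pseudoconvex complex Finsler metric is weakly K\"ahler--Finsler if and only if
\[
T_{jk}:=G_i(\Gamma^i_{j;k}-\Gamma^i_{k;j})=\delta_kG_j-\delta_jG_k
\]
vanishes identically.
\end{theorem}

\begin{proof}
The two expressions for $T_{jk}$ agree by \eqref{hol}. If $T_{jk}=0$, then $G_i\theta^i_j=T_{jk}v^k=0$.

Conversely, assume $G_i\theta^i_j=0$. By \eqref{theta},
\[
2T_{jk}=G_i(\dv_k\theta^i_j-\dv_j\theta^i_k)=G_{ij}\theta^i_k-G_{ik}\theta^i_j ,
\]
so it suffices to show that $G_{ik}\theta^i_j$ is symmetric in $j,k$. Put
\begin{equation}\label{AB}
A^{\bar l}_j=G^{\bar li}G_{ij},\qquad
B_{\bar k\bar l}=G_{i\bar k}\GG^i_{\bar l}=-G_i\,\dv_{\bar k}\dv_{\bar l}\GG^i .
\end{equation}
The last equality is the $\bar v^k$-derivative of $G_i\GG^i_{\bar l}=0$, and it shows that $B$ is symmetric. Now \eqref{keyeq} reads $G_{i\bar l}\theta^i_j=B_{\bar m\bar l}A^{\bar m}_j$. Contracting with $A^{\bar l}_k$ gives
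\[
G_{ik}\theta^i_j=B_{\bar m\bar l}A^{\bar m}_jA^{\bar l}_k ,
\]
which is symmetric in $j,k$.
\end{proof}

\section{Weakly K\"ahler--Finsler versus K\"ahler--Finsler}

The criteria of Theorem~\ref{B} are already contained in Proposition~\ref{key}.

\begin{theorem}\label{crit}
A weakly K\"ahler--Finsler metric is K\"ahler--Finsler if and only if $G_{ij}\GG^i_{\bar l}=0$. This identity is equivalent to each of those in \eqref{three}.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{keyeq}, because $(G_{i\bar l})$ is invertible. Differentiating $G_i\Gamma^i_{\bar l;k}=0$ in $v^j$ gives
\[
G_i(\dv_j\Gamma^i_{\bar l;k})v^k=-G_{ij}\Gamma^i_{\bar l;k}v^k=-G_{ij}\GG^i_{\bar l},
\]
which proves the second.
\end{proof}

\section{The Kobayashi metric of a strongly convex domain}\label{sec5}

Holomorphic maps do not increase the Kobayashi metric $F_K$. On the unit disc $\mathbb D$ one has $F_K^2(\zeta;\xi)=\sigma(\zeta)|\xi|^2$, where $\sigma(\zeta)=(1-|\zeta|^2)^{-2}$.

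Let $D\subset\mathbb C^n$ be a bounded strongly convex domain with $C^\infty$ boundary, and put $G=F_K^2$. We use two results of Lempert theory \cite{L81,L82}; for the first see also \cite{Pat,AP}.
\begin{itemize}
\item[(L1)] $G$ is smooth on $\widetilde D$, and $(G_{i\bar j})$ is positive definite there.
\item[(L2)] If $G(z;v)=1$, there are holomorphic maps $\varphi:\mathbb D\to D$ and $q:D\to\mathbb D$ with $\varphi(0)=z$, $\varphi'(0)=v$ and $q\circ\varphi=\mathrm{id}$.
\end{itemize}
Both apply to $\Omega_t$, whose defining function has positive definite real Hessian.

\begin{theorem}\label{main}
For every $t>0$, the Kobayashi metric of $\Omega_t$ is weakly K\"ahler--Finsler and is not K\"ahler--Finsler.
\end{theorem}

\begin{proof}
\textbf{Step 1.} For every $D$ as above, $F_K$ is weakly K\"ahler--Finsler and
\begin{equation}\label{radial}
\bar\chi\,\GG^i=2Gv^i .
\end{equation}

By homogeneity it suffices to check this at a point with $G(z;v)=1$. Take $\varphi$ and $q$ from (L2), and let $\gamma=(\varphi;\varphi')$. Write $q_j$ and $q_{jk}$ for the derivatives of $q$, so that $q_j(\varphi)\varphi'^j=1$.

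Since $q$ does not increase $F_K$, we have $G\ge\sigma(q)\,|q_jv^j|^2$ on $\widetilde D$. Since $\varphi$ does not increase $F_K$, equality holds along $\gamma$. The two sides therefore have the same first derivatives along $\gamma$:
\begin{equation}\label{jet}
G_j\circ\gamma=\sigma\,q_j(\varphi),\qquad
G_{;j}\circ\gamma=\sigma_\zeta\,q_j(\varphi)+\sigma\,q_{jk}(\varphi)\varphi'^k=\partial_\zeta(G_j\circ\gamma).
\end{equation}
Conjugate the first equation and apply $\partial_\zeta$. As $\overline{q_l(\varphi)}$ is antiholomorphic, we obtain along $\gamma$
\[
G_{\bar l;k}\varphi'^k+G_{k\bar l}\varphi''^k=\frac{\sigma_\zeta}{\sigma}\,G_{\bar l}.
\]
Multiplying by $G^{\bar li}$ gives the equation of complex geodesics,
\begin{equation}\label{geod}
\GG^i\circ\gamma+\varphi''^i=\frac{2\bar\zeta}{1-|\zeta|^2}\,\varphi'^i .
\end{equation}
In particular $\varphi''(0)=-\GG(z;v)$. Hence at $\zeta=0$ the derivatives $\partial_\zeta$ and $\partial_{\bar\zeta}$ along $\gamma$ are $\chi$ and $\bar\chi$.

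The second equation in \eqref{jet} now says $G_{;j}=\chi G_j$. By \eqref{weak}, this is the weakly K\"ahler--Finsler condition. The $\bar\zeta$-derivative of \eqref{geod} at $0$ is \eqref{radial}.

\medskip
\textbf{Step 2.} If $n=2$ and $F_K$ is K\"ahler--Finsler, then $F_K$ is Hermitian.

Let $U\subset\widetilde D$ be the open set where the $2\times2$ matrix $(G_{ij})$ is nonzero. On $U$ its kernel is the line $\mathbb Cv$, by \eqref{euler}. Proposition~\ref{key} with $\theta=0$ shows that each vector $\GG_{\bar l}$ lies on this line. Since $G_i\GG^i_{\bar l}=0$ and $G_iv^i\neq0$, it follows that $\GG^i_{\bar l}=0$ on $U$.

Thus $\GG^i$ and $\partial_{\bar k}\GG^i$ are holomorphic in $v$ on $U$, and \eqref{radial} becomes
\[
\bar v^k\,\partial_{\bar k}\GG^i=2Gv^i\qquad\text{on }U .
\]
Two derivatives in $\bar v$ annihilate the left side. So $G_{\bar k\bar l}=0$ on $U$, and by conjugation $G_{kl}=0$ on $U$. Therefore $U$ is empty and $F_K$ is Hermitian.

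\medskip
\textbf{Step 3.} The Kobayashi metric of $\Omega_t$ is not Hermitian.

Let $u\in\partial\Omega_t$. The disc $\zeta\mapsto\zeta u$ lies in $\Omega_t$. Since $\Omega_t$ is convex and circular, there is a linear functional $q$ with $q(u)=1$ and $|q|<1$ on $\Omega_t$. These two maps show that $G(0;u)=1$.

Suppose $G(0;\cdot)$ is a Hermitian form. It is invariant under $u_2\mapsto-u_2$, so it equals $a|u_1|^2+b|u_2|^2$ for some $a,b$. Evaluating on $\partial\Omega_t$ with $r=|u_1|^2$ gives
\[
ar+b(1-r-tr^2)=1\qquad\text{for all small } r\ge0 .
\]
This forces $b=1$ and $bt=0$, which is impossible for $t>0$.

Steps 1--3 together prove the theorem.
\end{proof}

\begin{remark}
Only Step~3 depends on the particular domain. It applies in the same way to the other family mentioned in \cite{G1}, namely $\{\|z\|^2+t(|z_1|^4+|z_2|^4)<1\}$ with $t>0$.
\end{remark}

The rest of this section is not needed for Theorems~\ref{A}--\ref{C}. It shows that the double differentiation in Step~2 works in every dimension once it is restricted to the range of the tensor $A$ from \eqref{AB}. This shortens the proof of the following result of Li, Li and Qiu. Like their argument, ours differentiates $B$ along $\bar\chi$.

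\begin{theorem}[{\cite[Theorem~1.3]{LLQ}}]\label{alln}
Let $D\subset\mathbb C^n$ be a bounded strongly convex domain with $C^\infty$ boundary. If its Kobayashi metric is K\"ahler--Finsler, then it is Hermitian.
\end{theorem}

\begin{proof}
Put $Y_l=[\dv_{\bar l},\bar\chi]=\partial_{\bar l}-(\dv_{\bar l}\overline{\GG^m})\dv_{\bar m}$. Applying $\dv_{\bar k}\dv_{\bar l}$ to \eqref{radial} gives
\[
2G_{\bar k\bar l}v^i=\bar\chi(\dv_{\bar k}\GG^i_{\bar l})+Y_k\GG^i_{\bar l}+Y_l\GG^i_{\bar k}
-(\dv_{\bar k}\dv_{\bar l}\overline{\GG^m})\,\GG^i_{\bar m}.
\]
The definition of $\GG$ says that $\chi G_{\bar i}=0$, so $\bar\chi G_i=0$. Contracting with $G_i$ and using \eqref{bar} and \eqref{AB}, we obtain
\begin{equation}\label{second}
2G\,G_{\bar k\bar l}=-\bar\chi B_{\bar k\bar l}-(Y_kG_i)\GG^i_{\bar l}-(Y_lG_i)\GG^i_{\bar k}.
\end{equation}
By Proposition~\ref{key} and the symmetry of $B$, the K\"ahler--Finsler condition gives $B_{\bar k\bar l}A^{\bar l}_s=0$. Equivalently, $\GG^i_{\bar l}A^{\bar l}_s=0$.

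Contract \eqref{second} with $A^{\bar k}_rA^{\bar l}_s$. The last two terms vanish. So does the first term on the right, because
\[
A^{\bar k}_rA^{\bar l}_s\,\bar\chi B_{\bar k\bar l}=-A^{\bar k}_rB_{\bar k\bar l}\,\bar\chi A^{\bar l}_s=0 .
\]
Hence $G_{\bar k\bar l}A^{\bar k}_rA^{\bar l}_s=0$. At any given point, choose linear coordinates with $G_{i\bar j}=\delta_{ij}$. Then $A$ is the symmetric matrix $(G_{ij})$, and the last identity reads $AA^*A=0$. Thus $(AA^*)^2=0$, and so $A=0$.
\end{proof}

\begin{remark}
In the situation of Theorem~\ref{alln}, $F_K$ is a complete K\"ahler metric on a simply connected domain. By \eqref{radial}, its holomorphic sectional curvature is $-2G^{-2}G_i\,\bar\chi\GG^i=-4$. As in \cite{LLQ}, the classification of complex space forms \cite[Chapter~IX]{KN} then shows that $D$ is biholomorphic to the unit ball.
\end{remark}

\end{document}
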